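\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oi}{O(\hbar^\infty)}

\begin{document}

\title{Trajectories of quasi-determinacy in an arbitrary potential well and the old Bohr--Sommerfeld rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suleimanov constructed solutions of the non-stationary Schr\"odinger equation for the harmonic oscillator which satisfy $i\hbar\Psi_x=p\Psi$ along the orbits of the old Bohr--Sommerfeld rule. We extend this result to every smooth non-degenerate single well. For small $\hbar$, a superposition of the bound states with numbers $n-1$ and $n$ satisfies the same relation exactly, in a suitable coordinate, along a periodic curve. This curve solves Newton's equation with a potential corrected by $O(\hbar^2)$. Its action equals $2\pi\hbar n\,(1+O(\hbar^2))$, uniformly down to $n=1$. We also prove a converse: superpositions of two bound states single out no other orbits.
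\end{abstract}

\section{Introduction}

Linear equations often carry exact information about nonlinear ones. For the Painlev\'e equations this information is stored in $L,A$ pairs, one component of which can be chosen as an analogue of the non-stationary Schr\"odinger equation \cite{S94,ZZ}. In \cite{S12} B.I.~Suleimanov took for the other component a ``quantum'' linearization of the ordinary differential equation (ODE). This led him to the following property of the equation
\begin{equation}\label{sch}
i\hbar\Psi_t=\hat H\Psi,\qquad \hat H=-\frac{\hbar^2}{2}\partial_x^2+U(x),
\end{equation}
with $U=x^2/2$. For each natural $n$ it has a decaying solution such that
\begin{equation}\label{sul}
i\hbar\Psi_x=\dot q(t)\,\Psi\quad\text{at }x=q(t),
\end{equation}
where $q(t)$ is a classical trajectory selected by the old Bohr--Sommerfeld rule
\begin{equation}\label{bs}
\oint \dot q\,dq=2\pi\hbar n .
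\end{equation}

A result of the same kind was announced for the Morse and P\"oschl--Teller potentials \cite[Remark 3]{S12} and obtained for the Morse potential in \cite{S16}. Grundland and Riglioni \cite{GR} wrote an $L,A$ pair for an arbitrary time-independent potential and reduced its compatibility to a linear ODE of the fourth order. They solved this ODE for shape-invariant potentials. For the oscillator with a centrifugal term they arrived at a superposition of two adjacent bound states. To our knowledge, the selection of the orbits (\ref{bs}) has so far been established only for exactly solvable potentials.

In the present paper we show that it takes place in an arbitrary smooth well, and we prove a converse statement. The main step is the construction of a non-oscillating solution of the fourth-order ODE which links two adjacent bound states exactly.

{\it Remark 1.} The equation $\cL y=0$ of Section~3 and its first integral are those of \cite{GR}. The coordinate in which the classical motion of a given energy is sinusoidal is due to Nieto and Simmons \cite{NS}, who related it to ladder operators and to the WKB approximation; see also \cite{OS}. The Bohr--Sommerfeld asymptotics of the eigenvalues is well known (see, e.g., \cite{Y,KS}). We do not use it, and it reappears as a by-product.

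\section{Trajectories of quasi-determinacy for a potential well}

Let
\[
U\in C^\infty(\mathbb R),\qquad U(0)=0,\qquad U''(0)>0,\qquad xU'(x)>0\ \ (x\ne0).
\]
Fix energies $0<E_*<E^*<E^{**}$ below both limits $U(\pm\infty)$, which may be infinite. Below these limits the spectrum of $\hat H$ consists of simple eigenvalues $0<\lambda_0<\lambda_1<\dots$, and the real normalized eigenfunction $\psi_n$ has $n$ zeros.

Denote by $S(E)$ and $\Omega(E)$ the action and the frequency of the classical orbit of energy $E$, so that $dS/dE=2\pi/\Omega$. Define $e_n$ by $S(e_n)=2\pi\hbar n$. Let $Q_n(t)$ be the trajectory of energy $e_n$ starting from the left turning point.

We call a \emph{two-level solution} of (\ref{sch}) a function
\begin{equation}\label{two}
\Psi=e^{-iEt/\hbar}\bigl(f(x)e^{-i\omega t/2}+g(x)e^{i\omega t/2}\bigr),\qquad \omega>0,
\end{equation}
where $f,g$ are real non-zero solutions of
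\[
\hat Hf=(E+\hbar\omega/2)f,\qquad \hat Hg=(E-\hbar\omega/2)g .
\]
Every superposition of two bound states has this form, up to a constant factor and a shift of $t$. The function $V=e^{iEt/\hbar}\Psi$ satisfies $4V_{tt}+\omega^2V=0$. This is the ``quantum'' linearization of the harmonic oscillator equation used in \cite{S12}.

A non-constant smooth real curve $x=q(t)$, $t\in\mathbb R$, is a \emph{trajectory of quasi-determinacy of $\Psi$ with weight $w$} if $w(x)$ is a smooth real function and
\begin{equation}\label{rel}
i\hbar\Psi_x=\bigl(\dot q+i\hbar\,w(q)\bigr)\Psi\quad\text{at }x=q(t).
\end{equation}
This is the relation (\ref{sul}) written in another coordinate. Indeed, let $y'>0$ and $y''=2wy'$. In the coordinate $y$ the wave function is $\tilde\Psi=\Psi/\sqrt{y'}$ and the classical momentum is $P=\dot q/y'$. Then (\ref{rel}) reads $i\hbar\tilde\Psi_y=P\tilde\Psi$. With a weight we associate the potential
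\begin{equation}\label{tU}
\tilde U=U-\frac{\hbar^2}{2}(w'+w^2).
\end{equation}

\begin{theorem}\label{t1}
For all sufficiently small $\hbar$ and every $n\ge1$ with $\lambda_n\le E_*$ there is a real $c_n\neq0$ such that
\[
\Psi=c_n\psi_ne^{-i\lambda_nt/\hbar}+\psi_{n-1}e^{-i\lambda_{n-1}t/\hbar}
\]
has a trajectory of quasi-determinacy $q_n(t)$ with a weight $w_n$, and the following holds.

{\rm(a)} The weight $w_n$ and each of its derivatives are bounded on the range of $q_n$.

{\rm(b)} The curve $q_n$ is a classical trajectory in the potential (\ref{tU}) with $w=w_n$. Its energy is $\bar E_n=(\lambda_n+\lambda_{n-1})/2$ and its frequency is $\omega_n=(\lambda_n-\lambda_{n-1})/\hbar$.

{\rm(c)} $\displaystyle\oint\dot q_n\,dq_n=2\pi\hbar n\,\bigl(1+O(\hbar^2)\bigr)$.

{\rm(d)} $|q_n(t)-Q_n(t)|+|\dot q_n(t)-\dot Q_n(t)|\le C\hbar^2(1+|t|)$.

\noindent All bounds are uniform in $n$ and $\hbar$.
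\end{theorem}

For $U=x^2/2$ the construction gives $w_n=0$ and $q_n=Q_n$, which is the result of \cite{S12}. An unrestricted weight could absorb the imaginary part of (\ref{rel}), so the bound (a) is essential. Under such a bound nothing but the Bohr--Sommerfeld orbits occurs.

\begin{theorem}\label{t2}
For every $M$ there are $\hbar_0,C>0$ with the following property. Let $\hbar<\hbar_0$. Suppose that a superposition of two bound states with levels $\lambda_m<\lambda_n\le E_*$ has a trajectory of quasi-determinacy $q(t)$, and that $|w|,|w'|,|w''|\le M$ on its range. Then $m=n-1$ and
\[
\bigl|\tfrac12\dot q^2+U(q)-e_n\bigr|\le C\hbar^2\quad\text{for all }t .
\]
\end{theorem}

The error here is small compared with the spacing of the $e_n$, which is of order $\hbar$. Thus the theorem distinguishes the rule (\ref{bs}) from the usual rule with $n+\frac12$.

{\it Remark 2.} The weight cannot be omitted. If $w=0$, then Lemma~\ref{l2} below shows that $U$ is a quadratic polynomial on the range of $q$, whatever the value of $\hbar$.

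{\it Remark 3.} Some restriction on $\Psi$ is necessary in Theorem~\ref{t2}. Let $U=x^2/2$, let $q$ be any classical trajectory, and put $p=\dot q$. If $\Phi$ solves (\ref{sch}), then so does $\Psi=e^{ip(x-q/2)/\hbar}\Phi(x-q,t)$. For this $\Psi$ the relation (\ref{sul}) becomes $i\hbar\Phi_x(0,t)=2p\,\Phi(0,t)$. By parity it is satisfied by
\[
\Phi=\psi_2e^{-5it/2}+\gamma_1\psi_1e^{-3it/2}+\gamma_3\psi_3e^{-7it/2}
\]
with suitable constants $\gamma_1,\gamma_3$. So among all decaying solutions every orbit occurs.

\section{The $L,A$ pair for two-level solutions}

In this section $\hbar$ is arbitrary. Put $D=\hbar\partial_x$, $k=2(E-U)$ and $\vec u=(u,Du)^{\mathsf T}$. The equations for $f$ and $g$ become
\[
D\vec f=A_+\vec f,\qquad D\vec g=A_-\vec g,\qquad
A_\pm=\begin{pmatrix}0&1\\-k\mp\hbar\omega&0\end{pmatrix}.
\]
For a function $y(x)$ set $\alpha=y'/\omega$ and
\[
T[y]=\begin{pmatrix}y+\hbar\alpha'/2&-\alpha\\ k\alpha+\hbar^2\alpha''/2&\ y-\hbar\alpha'/2\end{pmatrix},\qquad
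\cL y=\frac{\hbar^2}4y''''+ky''-U'y'+\omega^2y .
\]
Multiplying out, we find for $T=T[y]$
\begin{equation}\label{int}
DT-A_+T+TA_-=\frac{2\hbar}{\omega}\,\cL y\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
(\det T)'=\frac{2\alpha}{\omega}\,\cL y .
\end{equation}
Conversely, every matrix solution of
\begin{equation}\label{mat}
DT=A_+T-TA_-
\end{equation}
equals $T[y]$ with $y=\frac12\operatorname{tr}T$. Indeed, the trace of (\ref{mat}) gives $T_{12}=-\alpha$. The entry $(1,2)$ then gives $T_{11}-T_{22}=\hbar\alpha'$, and the entry $(1,1)$ gives $T_{21}$. Where $y'\neq0$, we have with $w=y''/(2y')$
\begin{equation}\label{det}
\det T[y]=y^2+2\alpha^2(E-\tilde U).
\end{equation}

\begin{lemma}\label{l1}
Let $T=T[y]$ solve (\ref{mat}) on a segment $J$, with $\det T=a^2$, $a>0$, and $T\vec g=a\vec f$. Suppose that $y'>0$ on $J$ and $[-a,a]\subset y(J)$. Then the equation
\begin{equation}\label{harm}
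y(q(t))=-a\cos\omega t
\end{equation}
defines a trajectory of quasi-determinacy of (\ref{two}) with weight $w=y''/(2y')$, and
\begin{equation}\label{en}
\tfrac12\dot q^2+\tilde U(q)=E,\qquad \ddot q=-\tilde U'(q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla=\alpha(D-\hbar w)$. The first rows of $T\vec g=a\vec f$ and $(\operatorname{adj}T)\vec f=a\vec g$ are the creation and annihilation relations
\begin{equation}\label{lad}
\nabla g=yg-af,\qquad \nabla f=ag-yf .
\end{equation}
Substituting them into (\ref{two}), we obtain for all $x\in J$
\begin{equation}\label{A}
i\nabla\Psi-a\sin(\omega t)\,\Psi=\frac2\omega\,(y+a\cos\omega t)\Bigl(\Psi_t+\frac{iE}{\hbar}\Psi\Bigr).
\end{equation}
On the curve (\ref{harm}) the right side vanishes and $\alpha\dot q=a\sin\omega t$. This gives (\ref{rel}). Moreover $\alpha^2\dot q^2=a^2-y^2$, so (\ref{det}) gives the first equation in (\ref{en}). The second follows by differentiation, since the zeros of $\dot q$ are isolated.
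\end{proof}

Equations (\ref{sch}) and (\ref{A}) form the $L,A$ pair. For $y=x$, $\omega=1$ it is the pair of \cite{S12}. The next lemma shows that the harmonic form of the trajectory is forced by (\ref{rel}).

\begin{lemma}\label{l2}
Let $q$ be a trajectory of quasi-determinacy of (\ref{two}) with weight $w$. Let $y'>0$ and $y''=2wy'$. Then, after adding a constant to $y$, equation (\ref{harm}) holds with a real $a\ne0$, and (\ref{en}) holds.
\end{lemma}

\begin{proof}
All functions of $x$ are evaluated at $x=q(t)$. Put $p=\dot q$, $s=e^{i\omega t}$, $u_1=Du-\hbar wu$ and $[u]=u_1+ipu$. Then (\ref{rel}) means
\begin{equation}\label{br}
[f]+s[g]=0 .
\end{equation}
The equations for $f$ and $g$ give
\begin{align*}
\hbar\tfrac{d}{dt}[f]&=(ip^2-\hbar pw)[f]+(\Theta-\hbar\omega p)f,\\
\hbar\tfrac{d}{dt}[g]&=(ip^2-\hbar pw)[g]+(\Theta+\hbar\omega p)g,
\end{align*}
where $\Theta=p\bigl(p^2-2(E-\tilde U)\bigr)+i\hbar(\dot p+2wp^2)$. Differentiating (\ref{br}), we get
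\[
\Theta(f+sg)+\hbar\omega(isg_1-pf)=0 .
\]
The imaginary part of (\ref{br}) is $g_1\sin\omega t=-p(f+g\cos\omega t)$. Eliminating $g_1$ yields
\[
(f+sg)\bigl(\Theta\sin\omega t-i\hbar\omega p\cos\omega t\bigr)=0 .
\]

Suppose that the first factor vanishes on an interval of $t$. Then $f(q)=g(q)=0$ there, so $q$ is constant there. Now (\ref{br}) gives $Df+sDg=0$ on this interval. Hence $Dg(q)=0$ and $g\equiv0$, a contradiction. So the second factor vanishes identically.

Its imaginary part says that $v=y'(q)p$ satisfies $\dot v\sin\omega t=\omega v\cos\omega t$. Therefore $v=a\omega\sin\omega t$. The constant $a$ is the same on all half-periods because $\dot v$ is continuous, and $a\ne0$ because $q$ is not constant. This proves (\ref{harm}). The real part gives (\ref{en}), since the zeros of $p$ are isolated.
\end{proof}

\section{``Quantum'' sinusoidal coordinate}

We now construct a non-oscillating approximate solution of $\cL y=0$ that is smooth at both turning points and at the bottom of the well. We use Whitney's theorem \cite{W}: a smooth even function of $p$, depending smoothly on parameters, is a smooth function of $p^2$ and the parameters.

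Let $H=p^2/2+U$ and $X=p\partial_x-U'\partial_p$. Write $U=\xi^2/2$, where $x=x(\xi)$ is a smooth increasing change of variable. Then
\[
2\pi/\Omega(E)=\int_0^{2\pi}x_\xi(\sqrt{2E}\cos\varphi)\,d\varphi ,
\]
so $\Omega$ is smooth and positive up to $E=0$. Hence the flow $\phi_\theta$ of $X/\Omega(H)$ is smooth and $2\pi$-periodic on a neighbourhood of the disc $H\le E^{**}$. The reflection $p\mapsto-p$ conjugates $\phi_\theta$ to $\phi_{-\theta}$.

By Whitney's theorem, a smooth function on the disc that is even in $p$ has the form $F(x,H)$ with smooth $F$. We regard $F$ as a function on
\[
G=\{(x,E):\ U(x)\le E\le E^{**}\}
\]
and extend it to a compactly supported smooth function on $\mathbb R^2$. Primes denote $x$-derivatives at fixed $E$. On such functions $X^2=k\partial_x^2-U'\partial_x$.

The classical sinusoidal coordinate is
\[
y_0=\frac1\pi\int_0^{2\pi}\cos\theta\;(x\circ\phi_\theta)\,d\theta .
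\]
Parametrize the orbit of energy $E>0$ by the angle $\theta$ counted from the left turning point. Then
\begin{equation}\label{y0}
y_0=-r(E)\cos\theta,\qquad r(E)=\frac2\pi\int_0^\pi x_\theta\sin\theta\,d\theta>0,\qquad (X^2+\Omega^2)y_0=0 .
\end{equation}
We have $y_0'>0$ on all of $G$. For $p\neq0$ this follows from $py_0'=r\Omega\sin\theta$. At the turning points it follows from $U'y_0'=\Omega^2y_0$. At the origin, linearizing the flow gives $y_0=x+O(x^2+p^2)$, so $y_0'=1$. Finally, $r^2=(y_0^2+2Ey_0'^2/\Omega^2)|_{x=0}$ is smooth in $E$ and has a simple zero at $E=0$.

\begin{lemma}\label{l3}
There exist $\delta>0$ and functions $Y(x,E,\hbar)$, $\nu(E,\hbar)>0$, smooth in $(x,E,\hbar^2)$ for $-\delta\le E\le E^*$ and small $\hbar$, with the following properties. The function $Y$ vanishes for $x$ outside a fixed compact set. At $\hbar=0$ we have $Y=y_0$ and $\nu=\Omega$. With $\omega=\nu$, for all $l$ and $N$,
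\begin{equation}\label{res}
|\partial_x^l\cL Y|\le C_{lN}\bigl(\hbar+\max(U-E,0)\bigr)^N .
\end{equation}
\end{lemma}

\begin{proof}
We seek $Y\sim\sum_{j\geq0}\hbar^{2j}y_j$ and $\nu^2\sim\Omega^2+\sum_{j\ge1}\hbar^{2j}\beta_j(E)$. On $G$ we have to solve
\[
(X^2+\Omega^2)y_j+\beta_jy_0=F_j,\qquad F_j=-\tfrac14y_{j-1}''''-\sum_{0<l<j}\beta_ly_{j-l}.
\]
Assume that $F_j$ is already known and smooth. Put $\beta_j=\langle F_jy_0\rangle/\langle y_0^2\rangle$, where $\langle\cdot\rangle$ is the average over the flow $\phi_\theta$. Both averages are smooth functions of $E$, as one sees by restricting them to $x=0$. Both vanish at $E=0$, and $\langle y_0^2\rangle=r^2/2$ has a simple zero there. Hence $\beta_j$ is smooth.

On each orbit, $F_j-\beta_jy_0$ is even in $\theta$ and orthogonal to $\cos\theta$. Since $X^2+\Omega^2=\Omega^2(\partial_\theta^2+1)$, a solution is
\[
y_j=\frac1{2\pi\Omega^2}\int_0^{2\pi}\chi(\theta)\,(F_j-\beta_jy_0)\circ\phi_\theta\,d\theta,\qquad
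\chi(\theta)=\sum_{l\ne\pm1}\frac{e^{il\theta}}{1-l^2}.
\]
The kernel $\chi$ is continuous and even, so $y_j$ is smooth on the disc and even in $p$. Extend $y_j$, $\beta_j$ and $\Omega$ smoothly, keeping the supports of the $y_j$ in a fixed compact set, and sum the series by Borel's lemma.

Each Taylor coefficient of $\cL Y$ with respect to $\hbar^2$ vanishes on $G$ together with all its derivatives. For $E<U(x)<E^{**}$, apply Taylor's formula in $E$ at the point $U(x)$. For $U(x)\ge E^{**}$, the difference $U-E$ is bounded below. In both cases (\ref{res}) follows.
\end{proof}

Let $\hat T$ be the matrix $T[Y]$ with $\omega=\nu$, and put $d(E,\hbar)=\det\hat T|_{x=0}$. This is a smooth function of $(E,\hbar^2)$, and $d=r^2(E)+O(\hbar^2)$ for $E\geq0$.

From now on $C$ and $c$ denote positive constants independent of $\hbar$ and of the level, and all $O$-estimates are uniform in the level. The symbol $\Oi$ means $O(\hbar^N)$ for every $N$. Put
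\[
K=1+\max_{[0,E^{**}]}\Omega,\qquad J(\lambda)=\{x:\ U(x)\le\lambda+K\hbar\}.
\]

\begin{lemma}\label{l4}
Let $0<\lambda\le E^*$ and let $\hbar$ be small.

{\rm(i)} If $\hat Hu=\mu u$ with real $u$ and $|\mu-\lambda|\le K\hbar$, then $|\vec u(x)|\le C\hbar^{-1}|\vec u(0)|$ on $J(\lambda)$.

{\rm(ii)} Let $u$ be a real normalized eigenfunction with eigenvalue $\lambda$. Then $|\vec u(0)|\ge c\hbar^{3/2}$. On compact sets each derivative of $u$ is bounded by a power of $1/\hbar$. If $E=\lambda+O(\hbar)$, then $(\cL Y)u=\Oi$ uniformly in $x$.
\end{lemma}

\begin{proof}
(i) Put $\varkappa=2(\lambda+2K\hbar-U)$, so that $2K\hbar\le\varkappa\le C$ on $J(\lambda)$. The function $\mathcal N=(Du)^2+\varkappa u^2$ satisfies
\[
|\mathcal N'|\le\bigl(|\varkappa'|/\varkappa+6K/\sqrt\varkappa\bigr)\mathcal N .
\]
The integral of $\varkappa^{-1/2}$ over $J(\lambda)$ is at most half of a classical period. Also, $\varkappa$ is monotone on each side of $0$. Hence $\mathcal N(x)\le C\hbar^{-1}\mathcal N(0)$, which gives (i).

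(ii) We have $\int(U-\lambda)u^2=-\frac12\int(Du)^2\le0$. Therefore
\[
K\hbar\int_{\mathbb R\setminus J(\lambda)}u^2\le\lambda\int_{J(\lambda)}u^2 .
\]
So $\int_{J(\lambda)}u^2\ge c\hbar$, and (i) gives the lower bound. Next, $\sup u^2\le2\|u\|\,\|u'\|\le C/\hbar$, and the equation then bounds the derivatives.

Beyond a point $x_1$ with $U(x_1)=\lambda+\sqrt\hbar$, the maximum principle gives
\[
|u(x)|\le|u(x_1)|\exp(-\hbar^{-3/4}|x-x_1|).
\]
Where $U\ge\lambda+2\sqrt\hbar$ we have $|x-x_1|\ge c\sqrt\hbar$, so $u=\Oi$ there. Elsewhere $\cL Y=\Oi$ by (\ref{res}).
\end{proof}

We shall also use the interpolation inequality
\begin{equation}\label{gn}
|u(0)|+|u'(0)|\le C\|u\|^{1/4}\|u\|_{H^2}^{3/4},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

\section{Selection of the Bohr--Sommerfeld orbits}

\begin{proof}[Proof of Theorem \ref{t1}]
{\it Step 1. Approximate creation operator.} Let $g=\psi_{n-1}$ and $\lambda=\lambda_{n-1}$. Define $\hat E$ by $\hat E-\hbar\nu(\hat E,\hbar)/2=\lambda$, and evaluate $Y,\nu,\hat T,d$ at $\hat E$. Since $\hat E\ge c\hbar$, we have $d\ge c\hbar$.

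By (\ref{int}), the vector $\hat T\vec g$ has the form $\vec u$, where $u$ is smooth and compactly supported, and
\[
(\hat H-\lambda-\hbar\nu)u=-\frac\hbar\nu(\cL Y)g=\Oi .
\]
The entries of $\hat T$ are bounded, so $|\vec u(0)|\ge c\,d\,|\vec g(0)|\ge c\hbar^{5/2}$. By (\ref{gn}), $\|u\|$ is bounded below by a fixed power of $\hbar$. The spectral theorem now gives an eigenvalue
\[
\mu=\lambda+\hbar\nu+\Oi .
\]
Let $\psi$ be its real normalized eigenfunction. The Wronskian $\psi Du-uD\psi$ has compact support, and its derivative is $\Oi$. So the Wronskian is $\Oi$. Since $|\vec\psi(0)|\ge c\hbar^{3/2}$, it follows that $\vec u(0)=\kappa\vec\psi(0)+\Oi$ for some real $\kappa$.

{\it Step 2. Exact creation operator.} Since $|\vec g(0)|\ge c\hbar^{3/2}$, there is a real matrix $T_0=\hat T(0)+\Oi$ with $T_0\vec g(0)=\kappa\vec\psi(0)$. Its determinant is $d+\Oi>0$, so $\kappa\ne0$. Put
\[
a=\sqrt{\det T_0},\qquad f=\frac{\kappa}{a}\,\psi,\qquad E=\frac{\lambda+\mu}2,\qquad\omega=\frac{\mu-\lambda}\hbar .
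\]
With these $E$ and $\omega$, let $T=T[y]$ be the solution of (\ref{mat}) with $T(0)=T_0$. Then $\det T=a^2$ and $T\vec g=a\vec f$ identically.

The numbers $E,\omega$ differ from $\hat E,\nu$ by $\Oi$. Hence, by (\ref{int}) and (\ref{res}), the matrix $\hat T$ satisfies (\ref{mat}) on $J=J(\lambda)$ up to an error which is $\Oi$ with all derivatives. By Lemma~\ref{l4}(i), the unimodular fundamental matrices of both systems $D\vec u=A_\pm\vec u$, normalized at $x=0$, are $O(\hbar^{-1})$ on $J$. The same is then true of their inverses. Variation of constants, followed by differentiation of the equation, gives
\begin{equation}\label{close}
y-Y=\Oi\quad\text{on $J$, with all derivatives.}
\end{equation}

For $x\in J$ the point $(x,\hat E)$ lies within $O(\hbar)$ of $G$. Hence $y'\ge c$ on $J$, and $w=y''/(2y')$ is bounded there with all derivatives. In particular $\tilde U=U+O(\hbar^2)$.

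By (\ref{det}), $a^2-y^2=2\alpha^2(E-\tilde U)$. This quantity is positive at $x=0$, because $E\ge c\hbar$. It is negative at the ends of $J$, where $U\geq E+\hbar/2$. Thus $[-a,a]\subset y(J)$, and Lemma~\ref{l1} applies.

{\it Step 3. The levels are adjacent.} All zeros of $f$ lie in $\{U<\mu\}\subset J$. At each of them (\ref{lad}) gives $\alpha Df=ag$. So $g$ has opposite signs at consecutive zeros of $f$. Since $g$ has $n-1$ zeros, $f$ has at most $n$. As $\mu>\lambda_{n-1}$, we conclude that $\mu=\lambda_n$. This proves the existence of $c_n$ and $q_n$, the claims (a) and (b), and the formula
\begin{equation}\label{om}
\omega_n=\nu(\bar E_n,\hbar)+\Oi .
\end{equation}

{\it Step 4. The ground state.} Define $\bar E_0$ and $\omega_0$ by
\[
\bar E_0+\hbar\omega_0/2=\lambda_0,\qquad \omega_0=\nu(\bar E_0,\hbar).
\]
Then $\bar E_0\ge-C\hbar$. Replacing $\nu$ by $-\nu$ leaves $\cL$ unchanged, interchanges $A_+$ and $A_-$, and turns $\hat T$ into its adjugate. So, with all quantities taken at $\bar E_0$, the vector $\vec u=(\operatorname{adj}\hat T)\vec\psi_0$ satisfies
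\[
(\hat H-\lambda_0+\hbar\omega_0)u=\Oi .
\]
Since $\hat H\ge\lambda_0$, we get $\|u\|=\Oi$. By (\ref{gn}), $\vec u(0)=\Oi$. But $\hat T(0)\vec u(0)=d\,\vec\psi_0(0)$, and so Lemma~\ref{l4}(ii) gives
\begin{equation}\label{d0}
d(\bar E_0,\hbar)=\Oi .
\end{equation}

{\it Step 5. The action.} Let $Z(y,E,\hbar)$ be the inverse of $x\mapsto Y(x,E,\hbar)$ near $G$. By Whitney's theorem,
\[
\int_0^{2\pi}Z_y(b\cos\theta,E,\hbar)^2\sin^2\theta\,d\theta=\Gamma(b^2,E,\hbar),
\]
where $\Gamma$ is positive and smooth in $(b^2,E,\hbar^2)$. We extend $\Gamma$ smoothly to small negative values of its first argument and put
\[
\sigma(E,\hbar)=\nu\,d\,\Gamma(d,E,\hbar).
\]
By (\ref{harm}) and (\ref{close}),
\begin{equation}\label{act}
\oint\dot q_n\,dq_n=\sigma(\bar E_n,\hbar)+\Oi .
\end{equation}

By (\ref{y0}), $\sigma(E,0)=S(E)$ for $E\ge0$. So the smooth function $\partial_E\sigma-2\pi/\nu$ of $(E,\hbar^2)$ vanishes for $\hbar=0$, $E\ge0$. Consequently
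\[
\partial_E\sigma=2\pi/\nu+O(\hbar^2)\qquad(-C\hbar\le E\le E^*).
\]
For $1\le j\le n$, formula (\ref{om}) and the definition of $\omega_0$ give
\[
\bar E_j-\bar E_{j-1}=\frac\hbar2(\omega_j+\omega_{j-1})
=\hbar\,\nu\Bigl(\frac{\bar E_j+\bar E_{j-1}}2,\hbar\Bigr)+O(\hbar^3).
\]
The midpoint rule therefore yields
\[
\sigma(\bar E_j,\hbar)-\sigma(\bar E_{j-1},\hbar)=2\pi\hbar+O(\hbar^3).
\]
By (\ref{d0}), $\sigma(\bar E_0,\hbar)=\Oi$. Summing over $j$, we obtain
\[
\sigma(\bar E_n,\hbar)=2\pi\hbar n+O(n\hbar^3).
\]
Together with (\ref{act}) this proves (c).

{\it Step 6. Comparison with $Q_n$.} Since $\sigma=S+O(\hbar^2)$ is bounded, the last formula shows that $n\hbar$ is bounded and that
\begin{equation}\label{En}
\bar E_n=e_n+O(\hbar^2),\qquad \omega_n=\Omega(e_n)+O(\hbar^2).
\end{equation}
Hence the values of $\nu\Gamma$ in $\sigma(\bar E_n,\hbar)$ and in $\sigma(e_n,0)=2\pi\hbar n$ agree up to a factor $1+O(\hbar^2)$. By (c), the same holds for the values of $d$. Thus $a=r(e_n)(1+O(\hbar^2))$. Now (d) follows by comparing the formulas
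\[
q_n=Z(-a\cos\omega_nt,\bar E_n,\hbar)+\Oi,\qquad
Q_n=Z\bigl(-r(e_n)\cos\Omega(e_n)t,\,e_n,\,0\bigr)
\]
and their time derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $E=(\lambda_m+\lambda_n)/2$ and $\omega=(\lambda_n-\lambda_m)/\hbar$. We have $E\ge\lambda_1/2\geq c\hbar$. By Lemma~\ref{l2} and the bounds on $w$,
\begin{equation}\label{ap}
\tfrac12\dot q^2+U(q)=E+O(\hbar^2),\qquad\ddot q=-U'(q)+O(\hbar^2).
\end{equation}
By the same lemma, after a shift of time $q$ increases from its minimum $x_-$ at $t=0$ to its maximum $x_+$ at $t=\pi/\omega$. At both points $U=E+O(\hbar^2)$, so $|x_\pm|\ge c\sqrt\hbar$ and $|U'(x_\pm)|\ge c\sqrt\hbar$. Since $\ddot q(0)\ge0\ge\ddot q(\pi/\omega)$, it follows that $x_-<0<x_+$.

Let $Q$ be the classical trajectory in the potential $U$ with $Q(0)=x_-$, $\dot Q(0)=0$. Its frequency is $\Omega_1=\Omega(E)+O(\hbar^2)$. By Gronwall's inequality,
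\[
|q-Q|+|\dot q-\dot Q|=O(\hbar^2)\qquad(0\le t\le2\pi/\Omega_1).
\]
By (\ref{y0}), the ratio of $\dot Q$ to $\sqrt E\sin\Omega_1t$ lies between two positive constants. So $\dot q<0$ at $t=3\pi/(2\Omega_1)$, and hence $\pi/\omega<3\pi/(2\Omega_1)$.

At $t=\pi/\omega$ we have $\dot Q=O(\hbar^2)$, so $\sin\Omega_1t=O(\hbar^{3/2})$. The case $t=O(\hbar^{3/2})$ is impossible, because it would give $Q(t)<0$, whereas $Q(t)=x_++O(\hbar^2)>0$. Therefore $\omega=\Omega(E)+O(\hbar^{3/2})$, that is,
\[
\lambda_n-\lambda_m=\hbar\,\Omega(E)(1+o(1)).
\]
By (\ref{En}), each gap between consecutive levels in $[\lambda_m,\lambda_n]$ also equals $\hbar\,\Omega(E)(1+o(1))$. Thus $m=n-1$ and $E=\bar E_n$. The estimate follows from (\ref{ap}) and (\ref{En}).
\end{proof}

{\it Remark 4.} As an illustration take $U=x^2/2+\varepsilon x^4$. To first order in $\varepsilon$, and up to a factor in $Y$ independent of $x$,
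\[
Y=x-\tfrac12\varepsilon x^3,\qquad \nu=1+3\varepsilon E,\qquad w=-\tfrac32\varepsilon x,\qquad \tilde U=U+\tfrac34\varepsilon\hbar^2 .
\]
The standard first-order shift of $\lambda_n$ is $\frac34\varepsilon\hbar^2(2n^2+2n+1)$. It gives $\bar E_n-e_n=\frac34\varepsilon\hbar^2$, in agreement with (b) and (c).

\section{Weights independent of the level}

In general $w_n$ depends on $n$. We finally identify the exceptional case, which contains the earlier examples. Here $\hbar$ is arbitrary, and $U$ need only be smooth on an interval.

\begin{proposition}
Suppose that two two-level solutions with different values of $E$ have trajectories of quasi-determinacy with the same weight $w$ and with overlapping ranges. Then on the smaller range there is a coordinate $\eta$ such that $w=\eta''/(2\eta')$ and, up to a constant in $U$,
\begin{equation}\label{fam}
\eta'^2=R(\eta)=R_0+R_1\eta+R_2\eta^2,\qquad \tilde U=\frac{\Omega_0^2\eta^2}{2R(\eta)},\qquad R_0,\Omega_0>0 .
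\end{equation}
Conversely, let $U$ be given by (\ref{tU}) and (\ref{fam}) on the maximal interval where $R>0$. Let $n\ge1$ satisfy $R_2\hbar(n+\frac12)<\Omega_0$. Then the orbit of $\tilde U$ satisfying (\ref{bs}) exactly is a trajectory of quasi-determinacy, with weight $w$, of a square-integrable two-level solution.
\end{proposition}

\begin{proof}
Both curves move in the potential $\tilde U$, so the range with the lower energy lies inside the other. By Lemma~\ref{l2}, for both energies $(E-\tilde U)\eta'^2$ is a quadratic polynomial in $\eta$. Hence $\eta'^2$ and $\tilde U\eta'^2$ are polynomials of degree at most two. Placing $\eta=0$ at the interior minimum of $\tilde U$ gives (\ref{fam}).

Conversely, write
\[
2ER-\Omega_0^2\eta^2=\omega^2\bigl(a^2-(\eta-b)^2\bigr),\qquad \omega^2=\Omega_0^2-2R_2E .
\]
For $E>0$ and $\omega^2>0$ the orbit is closed and has frequency $\omega$. By (\ref{det}) and (\ref{int}), $T[\eta-b]$ has determinant $a^2$ and solves (\ref{mat}). For the action $2\pi I$ of the orbit we have $dE/dI=\omega$, whence
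\[
\omega=\Omega_0-R_2I,\qquad E=\Omega_0I-\tfrac12R_2I^2 .
\]
So the value of $E+\hbar\omega/2$ at $I=(j-1)\hbar$ equals the value of $E-\hbar\omega/2$ at $I=j\hbar$.

Direct substitution shows that
\[
u_0=\sqrt{\eta'}\,\exp\Bigl(-\frac{\Omega_0}{\hbar}\int_0^\eta\frac{z\,dz}{R(z)}\Bigr)
\]
solves $\hat Hu_0=\frac12\hbar\Omega_0u_0$. Define $u_j$ by $a\vec u_j=T[\eta-b]\vec u_{j-1}$ at $I=j\hbar$. By (\ref{lad}), $u_j/u_0$ is a polynomial in $\eta$ of degree at most $j$.

The density of $u_0^2\,dx$ with respect to $d\eta$ is at most $1$. At an infinite end of the $\eta$-interval it decays at least exponentially if $R_2=0$, and like $|\eta|^{-2\Omega_0/(\hbar R_2)}$ if $R_2>0$. Hence $u_{n-1}$ and $u_n$ are square-integrable. It remains to apply Lemma~\ref{l1}.
\end{proof}

Up to affine changes, $\eta$ is one of $x$, $x^2$, $e^x$, $\sin x$, $\cosh x$, $\sinh x$. These give the harmonic oscillator, the oscillator with a centrifugal term, and the Morse, P\"oschl--Teller and Scarf potentials. This is the known list of potentials with an energy-independent sinusoidal coordinate \cite{OS}. The proposition adds only their description through trajectories of quasi-determinacy, which includes the P\"oschl--Teller case announced in \cite{S12}.

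\section{Conclusion}

The selection of the old Bohr--Sommerfeld orbits by the relation (\ref{sul}) does not rely on exact solvability. In every smooth non-degenerate single well it holds exactly in a coordinate adapted to the level, while the orbit and the rule (\ref{bs}) acquire corrections of order at most $\hbar^2$. The solvable cases are those in which one coordinate serves all levels.

Theorems \ref{t1} and \ref{t2} require $\hbar$ to be small and concern one degree of freedom. We have not considered energies near a separatrix, nor the classification of non-autonomous equations proposed in \cite{S12}.

\end{document}
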